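\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\End}{\mathrm{End}}

\title[Representations of universal lattices]
{Representations of universal lattices:
the degree of growth and the congruence kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the polynomial ring in $d\geq 2$ variables over $\Z$ or $\F_p$,
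and let $n\geq 3$.
We count the irreducible representations of $SL_n(R)$ with finite image,
and show that the degree of their growth is $2^d(1+d/n^2)$
up to absolute constant factors.
For congruence representations the degree has order $2^d$.
Hence the degree is bounded independently of $n$,
and it is governed by the congruence kernel
when $d$ is large compared with $n^2$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be $\Z[x_1,\dots,x_d]$ or $\F_p[x_1,\dots,x_d]$,
and let $\Gamma=SL_n(R)$, $n\geq 3$.
Write $N_\Gamma(X)$ for the number of irreducible complex representations
of $\Gamma$ with finite image and of dimension at most $X$, and put
\[
\alpha(\Gamma)=\limsup_{X\to\infty}\frac{\log N_\Gamma(X)}{\log X}.
\]
This degree of growth has been much studied for $SL_n(\Z)$ and other
arithmetic groups, but we know of no published estimate for it
over rings of higher dimension.
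Our aim is to find its order of magnitude, uniformly in $n$, $d$ and $p$.

In \cite{LM}, Lubotzky and Martin proved that an arithmetic group with the
congruence subgroup property has finite degree of growth, and that the
converse holds in characteristic zero.
Larsen and Lubotzky \cite{LL} found that the degree stays away from zero
as the rank increases, and conjectured that it also stays bounded.
Aizenbud and Avni proved this for compact open subgroups of semisimple groups
over local fields of zero or large characteristic \cite{AA1},
and for arithmetic groups of characteristic zero with the congruence
subgroup property \cite{AA2}.
Budur \cite{Budur} improved their bound for $SL_n$.
These proofs of boundedness use rational singularities and integration over
local fields, and so belong to rings of dimension one.

The groups $SL_n(\Z[x_1,\dots,x_d])$ are the universal lattices of Shalom
\cite{Shalom}.
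In \cite{KN}, Kassabov and Nikolov showed that their congruence kernel is
central, and that it is not finitely generated for $n>d+2\geq 3$.
Two questions therefore arise.
Does the bound of Larsen and Lubotzky, independent of the rank,
hold for universal lattices?
And does the congruence kernel affect the degree of growth?

We answer both questions affirmatively.
Let $\alpha^c(\Gamma)$ be the degree of growth of the congruence
representations of $\Gamma$.
Our main result, Theorem~\ref{thm:main}, states that for $d\geq 2$
\[
2^{d-2}\Bigl(1+\frac{d}{n^2}\Bigr)\leq\alpha(\Gamma)\leq
2^{d+17}\Bigl(1+\frac{d}{n^2}\Bigr),
\qquad
2^d-2\leq\alpha^c(\Gamma)\leq 2^{d+10}.
\]
In particular, for fixed $n$, the ratio $\alpha(\Gamma)/\alpha^c(\Gamma)$
grows linearly with $d$.
The upper bounds hold for every $X$, with no multiplicative constant,
and no prime is excluded.

We never construct the representations to be counted.
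The sum of the squares of their dimensions is the dimension of a quotient of
the group algebra, and we bound this dimension by writing the group as a
product of subsets whose linear spans are small.

In Section~\ref{sec:height}, we count the additive characters of a module of
matrices according to the size of the pairing which they define.
The leading terms of the two kernels of the pairing force most values of the
character.
This idea comes from the theory of multidimensional linear recurrences,
as in the algorithm of Sakata \cite{Sakata}.

In Section~\ref{sec:congruence}, we bound the number of congruence
representations by factorizing $SL_n$ over a finite ring into abelian
subgroups of block matrices.
Such factorizations go back to Dennis and Vaserstein \cite{DV}, and
Kassabov \cite{Kassabov} used block matrices to obtain Kazhdan constants
independent of the rank.

In Section~\ref{sec:steinberg}, we pass to arbitrary finite quotients.
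The closest earlier result is the theorem of \cite{KN} that every element of
$K_2$ of a finite ring with $d$ generators is a product of $d+2$ Steinberg
symbols.
We need a bound which improves with $n$, and we prove that every element of
the Steinberg group $\St_n$ of such a ring is a product of
$25(1+d/n^2)$ commutators (Theorem~\ref{thm:width}).

In Section~\ref{sec:lower}, we obtain the lower bounds from $K_2$ of
truncated polynomial rings.
The results are put together in Section~\ref{sec:main}.
There we also deduce that $2^d(1+d/n^2)$ is the order of the number of random
commutators needed to reach the uniform distribution on every finite quotient
of a universal lattice.

We have not tried to optimize the constants in the upper bounds.
The exact value of $\alpha(\Gamma)$ is not determined here.

\section{Preliminaries}
In this section, we fix notation and collect the facts on Steinberg groups
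which are used later.
Rings are commutative with $1$.
We say that a ring has $d$ generators if it is a quotient of
$\Z[x_1,\dots,x_d]$.
We write $\N=\{0,1,2,\dots\}$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.

\subsection{Growth of representations}
For a group $G$, let $\Irr(G)$ be the set of equivalence classes of
irreducible complex representations of $G$ with finite image.
For $X\geq 1$, set
\[
N_G(X)=\#\{\rho\in\Irr(G)\ |\ \dim\rho\leq X\},\qquad
W_G(X)=\sum_{\dim\rho\leq X}(\dim\rho)^2 .
\]
A representation of $SL_n(R)$ is called a congruence representation if it
factors through $SL_n(R/\ai)$ for an ideal $\ai$ of finite index.
Counting only these, we obtain $N^c_\Gamma(X)$ and $\alpha^c(\Gamma)$ for
$\Gamma=SL_n(R)$.

Suppose that $G$ is finite.
Let $\rho_X$ be the direct sum of the elements of $\Irr(G)$ of dimension at
most $X$.
For a subset $S$ of $G$, we denote by $\sigma_X(S)$ the dimension of the
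linear span of the operators $\rho_X(g)$, $g\in S$.

\begin{lem}\label{lem:span}
Let $G$ be a finite group.

(i) $\sigma_X(G)=W_G(X)$.
If all the constituents of a representation $\pi$ have dimension at most $X$,
then the span of $\pi(G)$ has dimension at most $W_G(X)$.

(ii) $\sigma_X(SS')\leq\sigma_X(S)\sigma_X(S')$, for $S,S'\subset G$.

(iii) For an abelian subgroup $H$, $\sigma_X(H)$ is the number of characters
of $H$ which occur in $\rho_X$.

(iv) If $G$ has an abelian subgroup of index $T$, then every element of
$\Irr(G)$ has dimension at most $T$, and $N_G(T)\geq|G|/T^2$.
\end{lem}
\begin{proof}
The image of $\C[G]$ under a representation is the product of the algebras
$\End(\rho)$ over its distinct constituents $\rho$.
Applied to $G$ and to $H$, this gives (i) and (iii).
For (ii), multiply bases of the two spans.
In (iv), an irreducible representation occurs in one induced from a character
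of the subgroup, and the squares of the dimensions add up to $|G|$.
\end{proof}

\subsection{Steinberg groups}
Let $A$ be a ring and $n\geq 3$.
The Steinberg group $\St_n(A)$ has generators $x_{ij}(a)$, where $a\in A$ and
$i\neq j$ lie in $\{1,\dots,n\}$, and relations
\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad
[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\neq k),\\
[x_{ij}(a),x_{kl}(b)]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
It is perfect, and it maps onto the elementary subgroup $E_n(A)$ of $SL_n(A)$.
We use the same symbols for the images of the generators.

For disjoint non-empty subsets $I,J$ of $\{1,\dots,n\}$ and an $I\times J$
matrix $a$, put $x_{IJ}(a)=\prod_{i\in I,\,j\in J}x_{ij}(a_{ij})$.
These elements form a subgroup $U_{IJ}$, which we identify with the additive
group of $I\times J$ matrices.
If $I,K,J$ are pairwise disjoint, then $U_{IJ}$ commutes with $U_{IK}$ and
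$U_{KJ}$, and the relations give
\begin{equation}\label{eq:block}
[x_{IK}(a),x_{KJ}(b)]=x_{IJ}(ab).
\end{equation}

\begin{lem}\label{lem:ideal}
Let $H$ be a normal subgroup of $\St_n(A)$.
Then $\ai=\{a\in A\ |\ x_{ij}(a)\in H\}$ is an ideal which does not depend on
$(i,j)$, and $\St_n(A)/H$ is a quotient of $\St_n(A/\ai)$.
\end{lem}
\begin{proof}
Denote the set by $\ai_{ij}$.
It is an additive group, and for distinct $i,j,k$ we have
$\ai_{ij}A\subset\ai_{ik}$ and $A\ai_{ij}\subset\ai_{kj}$.
Since $n\geq3$, any two pairs of indices are connected by such moves.
This proves the first assertion, and the second follows from the presentation.
\end{proof}

\begin{prop}\label{prop:known}
Let $n\geq 3$.

(i) {\rm(\cite{SD}; see also \cite{KN} \S 3)}
If $A$ is a finite local ring, then $\St_n(A)\to SL_n(A)$ is surjective with
central kernel.

(ii) {\rm(\cite{St-lectures}, \cite{St-gen}, \cite{Thompson})}
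If $k$ is a finite field, then $\St_n(k)=SL_n(k)$.
This group is generated by two elements, and each of its elements is a
product of two commutators.

(iii) {\rm(\cite{Suslin})}
If $R$ is a polynomial ring in finitely many variables over $\Z$ or $\F_p$,
then $SL_n(R)=E_n(R)$.
\end{prop}

\begin{lem}\label{lem:product}
Let $A$ be a finite ring, with local factors $A_1,\dots,A_r$.
Then $\St_n(A)=\prod_s\St_n(A_s)$.
This group is finite, and it is a central extension of $SL_n(A)$.
\end{lem}
\begin{proof}
Let $a\in A_s$ and $b\in A_t$ with $s\neq t$, and let $1_t$ be the identity of
$A_t$.
By the relations, $x_{ij}(a)$ commutes with $x_{kl}(b)$ for
$(k,l)\neq(j,i)$.
Hence it also commutes with $x_{ji}(b)=[x_{jk}(b),x_{ki}(1_t)]$.
So the inclusions of the $A_s$ define a surjection
$\prod_s\St_n(A_s)\to\St_n(A)$, which the projections invert.
The extension is central by Proposition~\ref{prop:known} (i).
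By Schur's theorem, a perfect group whose center has finite index is finite.
\end{proof}

\subsection{The functor $K_2$}
Let $\St(A)$ and $E(A)$ be the direct limits of $\St_n(A)$ and $E_n(A)$.
The kernel $K_2(A)$ of $\St(A)\to E(A)$ is central.
For $r,s\in A$ such that $1-rs$ is a unit, the Dennis--Stein symbol
$\langle r,s\rangle\in K_2(A)$ is a product of elements $x_{12}(a)$ and
$x_{21}(b)$ (\cite{Weibel} III.5.11).
The next two results are needed only in Section~\ref{sec:lower}.

\begin{prop}\label{prop:K2}
(i) {\rm(\cite{Quillen})} $K_2(\F_p[x_1,\dots,x_d])=K_2(\F_p)=0$.

(ii) {\rm(Maazen, Stienstra, van der Kallen, Keune;
\cite{Weibel} Theorem III.5.11.1)}
Let $A$ be a local ring which is not a field.
Then the abelian group $K_2(A)$ is generated by the symbols
$\langle r,s\rangle$, with defining relations
\begin{gather*}
\langle r,s\rangle=\langle s,r\rangle^{-1},\qquad
\langle r,s\rangle\langle r,t\rangle=\langle r,s+t-rst\rangle,\\
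\langle r,st\rangle=\langle rs,t\rangle\langle tr,s\rangle .
\end{gather*}
\end{prop}

\section{Characters of bounded height}\label{sec:height}
In this section, $A$ is a finite ring with $d$ generators.
We fix positive integers $m_1$, $m_2$, put $m=m_1+m_2$, and write $M$ for the
module of $m_1\times m_2$ matrices over $A$.

\subsection{Heights}
A character $\mu$ of the additive group of $M$ defines a pairing
$(f,g)\mapsto\mu(f\,{}^tg)$ between the modules of column vectors $A^{m_1}$ and
$A^{m_2}$.
Its left kernel $P_\mu$ and its right kernel $Q_\mu$ are $A$-submodules, and
they have the same index.

\begin{defn}
The height of $\mu$ is $h(\mu)=[A^{m_1}:P_\mu]=[A^{m_2}:Q_\mu]$.
\end{defn}

The matrices $f\,{}^tg$ generate $M$, so only the trivial character has
height $1$.

\begin{thm}\label{thm:height}
For $Y\geq 1$, there are at most $Y^{2^{d+3}m}$ characters of $M$ of height at
most $Y$.
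\end{thm}

\subsection{Leading terms}
We first treat the case when $A$ is local, with residue field of order $q$.
A maximal ideal of $\Z[x_1,\dots,x_d]$ is generated by $D=d+1$ elements.
So we can choose generators $y_1,\dots,y_D$ of the maximal ideal $\mi$ of $A$.
We write $y^u=y_1^{u_1}\cdots y_D^{u_D}$, and denote the standard basis of
$\N^D$ by $\epsilon_1,\dots,\epsilon_D$.

Order $\N^D$ by total degree, and lexicographically within each degree.
This order is compatible with addition.
Order the pairs $(u,i)\in\N^D\times\{1,\dots,m_1\}$ first by $u$ and then
by $i$.
Let $V_{u,i}$ (resp.\ $V^+_{u,i}$) be the submodule of $A^{m_1}$ generated by
the vectors $y^{u'}e_{i'}$ with $(u',i')\geq(u,i)$
(resp.\ $(u',i')>(u,i)$).
These submodules form a decreasing filtration which reaches $0$.
The quotient $V_{u,i}/V^+_{u,i}$ is generated by $y^ue_i$ and killed by $\mi$,
so its order is $1$ or $q$.
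We filter $A^{m_2}$ in the same way, with the same notation.

Similarly, order the triples $(w,i,j)$ by $w$, then by $i$, then by $j$, and
define submodules $M_{w,i,j}\supset M^+_{w,i,j}$ of $M$ by means of the
matrices $y^wE_{ij}$.
If $(u',i')\geq(u,i)$ and $(v',j')\geq(v,j)$, and one of these inequalities is
strict, then $(u'+v',i',j')>(u+v,i,j)$.
Therefore
\begin{equation}\label{eq:lead}
f\in y^ue_i+V^+_{u,i},\ \ g\in y^ve_j+V^+_{v,j}
\ \Longrightarrow\
f\,{}^tg\in y^{u+v}E_{ij}+M^+_{u+v,i,j}.
\end{equation}

For a character $\mu$ of $M$, we put
\[
S_i=\{u\ |\ y^ue_i\in P_\mu+V^+_{u,i}\},\qquad
T_j=\{v\ |\ y^ve_j\in Q_\mu+V^+_{v,j}\},
\]
and call $(S_1,\dots,S_{m_1};T_1,\dots,T_{m_2})$ the type of $\mu$.

\begin{lem}\label{lem:types}
(i) The sets $S_i$ and $T_j$ are stable under addition of elements of $\N^D$.

(ii) Let $s_i$ and $t_j$ be the cardinalities of their complements in $\N^D$.
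If $h(\mu)=q^\ell$, then $\sum_is_i=\sum_jt_j=\ell$.

(iii) The characters of height $q^\ell$ have at most $2^{m+2D\ell}$ types.
\end{lem}
\begin{proof}
Assertion (i) follows from $y^cV^+_{u,i}\subset V^+_{u+c,i}$.
The quotient $(P_\mu+V_{u,i})/(P_\mu+V^+_{u,i})$ is trivial for $u\in S_i$ and
has order $q$ otherwise.
This gives $\sum s_i=\ell$, and likewise $\sum t_j=\ell$.

Let $C$ be the complement of one of the $m$ sets.
We encode $C$ by one bit which tells whether it is empty, followed, for each
$u\in C$ in increasing order, by $D$ bits which tell which of the
$u+\epsilon_k$ belong to $C$.
By (i), a non-empty $C$ contains $0$, and each non-zero element of $C$ is
$u+\epsilon_k$ for a smaller $u\in C$.
Hence the code can be read from left to right, and it determines both $C$ and
its own end.
By (ii), the $m$ codes together have $m+2D\ell$ bits.
\end{proof}

\begin{lem}\label{lem:onetype}
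At most $q^{2^Dm\ell}$ characters of height $q^\ell$ have a given type.
\end{lem}
\begin{proof}
Let $\mu$ and $\mu'$ have the given type, and let $w=u+v$ with $u\in S_i$ and
$v\in T_j$.
Choose
\[
f\in P_\mu\cap(y^ue_i+V^+_{u,i}),\qquad
g\in Q_{\mu'}\cap(y^ve_j+V^+_{v,j}).
\]
Both $\mu$ and $\mu'$ are trivial on $A\,f\,{}^tg$, the first because of $f$
and the second because of $g$.
By (\ref{eq:lead}), $M_{w,i,j}=A\,f\,{}^tg+M^+_{w,i,j}$.
So, if $\mu$ and $\mu'$ agree on $M^+_{w,i,j}$, then they agree on $M_{w,i,j}$.

Now consider the restrictions of the characters of the given type to the terms
of the filtration, going from $0$ up to $M$.
Their number does not change at a step $(w,i,j)$ with $w\in S_i+T_j$, and it is
multiplied by at most $q$ at any other step.
It remains to count the other steps.

For $w\in\N^D$, put $u=(\lfloor w_1/2\rfloor,\dots,\lfloor w_D/2\rfloor)$.
If $u\in S_i\cap T_j$, then $w-u\in T_j$ by Lemma~\ref{lem:types} (i), and
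$w\in S_i+T_j$.
Each $u$ arises from $2^D$ elements $w$.
Thus at most $2^D(s_i+t_j)$ elements $w$ lie outside $S_i+T_j$, and
$\sum_{i,j}2^D(s_i+t_j)=2^Dm\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height}}
Let $A$ be local and $\ell\geq1$.
We have $m\geq2$ and $D+1\leq2^D$.
By the two lemmas, the number of characters of height $q^\ell$ is at most
\[
2^{m+2D\ell}q^{2^Dm\ell}\leq q^{(1+D+2^D)m\ell}\leq q^{2^{d+2}m\ell}.
\]

A general $A$ is a product of local rings, and the height of a character is the
product of the heights of its components.
At most $q^d$ of the factors have residue field of order $q$, because there are
at most $q^d$ homomorphisms $A\to\F_q$.
For $s=2^{d+2}m+d+3$, we get
\[
\sum_\mu h(\mu)^{-s}
\leq\prod_q\Bigl(1+\sum_{\ell\geq1}q^{-(d+3)\ell}\Bigr)^{q^d}
\leq\exp\Bigl(\sum_{q\geq2}2q^{-3}\Bigr)<2 .
\]
If $Y\geq2$, the number of characters of height at most $Y$ is therefore at
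most $2Y^s\leq Y^{s+1}$, and $s+1\leq2^{d+3}m$.
If $Y<2$, only the trivial character is counted. \qed

\section{Congruence representations}\label{sec:congruence}
This section contains the upper bound for the groups $SL_n(A)$.
We keep a finite ring $A$ with $d$ generators, and $n\geq3$.

\begin{thm}\label{thm:congruence}
For all $X\geq1$, we have $W_{SL_n(A)}(X)\leq X^{2^{d+10}}$.
\end{thm}

\subsection{Restriction to block subgroups}
\begin{lem}\label{lem:heis}
Let $I,J,K$ be disjoint non-empty subsets of $\{1,\dots,n\}$.
If a character $\mu$ of $U_{IJ}$ occurs in a representation $\rho$ of
$\St_n(A)$, then $\dim\rho\geq h(\mu)^{|K|}$.
\end{lem}
\begin{proof}
The $\mu$-eigenspace of $U_{IJ}$ is stable under $U_{IK}$ and $U_{KJ}$.
It contains an eigenvector $v$ of $U_{KJ}$, with character $\nu$ say.
By (\ref{eq:block}), $\rho(x_{IK}(a))v$ is an eigenvector of $U_{KJ}$ with
character $b\mapsto\nu(b)\mu(ab)^{-1}$.
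Two matrices $a$ give the same character exactly when all the $|K|$ columns of
their difference lie in $P_\mu$.
So $h(\mu)^{|K|}$ distinct characters of $U_{KJ}$ occur in $\rho$.
\end{proof}

\begin{lem}\label{lem:blockspan}
Let $I,J$ be disjoint and non-empty, and put $k=|I|+|J|$.
In the group $SL_n(A)$, we have $\sigma_X(U_{IJ})\leq X^{2^{d+6}k/n}$.
\end{lem}
\begin{proof}
Divide each of $I$ and $J$ into at most two parts, whose sizes do not exceed
$\lceil|I|/2\rceil$ and $\lceil|J|/2\rceil$ respectively.
Then $U_{IJ}$ is a product of at most four groups $U_{I'J'}$, and the numbers
$|I'|+|J'|$ add up to at most $2k$.
Each of them is at most $\lfloor n/2\rfloor+1\leq3n/4$.
So the complement $K$ of $I'\cup J'$ has at least $n/4$ elements.
By Lemma~\ref{lem:heis}, a character of $U_{I'J'}$ occurring in $\rho_X$ has
height at most $X^{4/n}$.
Theorem~\ref{thm:height} and Lemma~\ref{lem:span} (iii) give
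\[
\sigma_X(U_{I'J'})\leq X^{2^{d+5}(|I'|+|J'|)/n}.
\]
We conclude by Lemma~\ref{lem:span} (ii).
\end{proof}

\subsection{A factorization}
For $k\leq n$, we place $SL_k(A)$ in the upper left corner of $SL_n(A)$.

\begin{lem}\label{lem:factor}
Let $2\leq k\leq n$, $k'=\lceil k/2\rceil$, $I=\{1,\dots,k'\}$ and
$J=\{k'+1,\dots,k\}$.
Then
\[
SL_k(A)=U_{IJ}\,SL_{k'}(A)\,U_{JI}\,U_{IJ}\,U_{JI}.
\]
\end{lem}
\begin{proof}
Put $l=|J|\leq k'$.
Write the last $l$ rows of $g\in SL_k(A)$ as $(c\ \ e)$, where $c$ has $k'$
columns.
Over a residue field of $A$, let $r$ be the rank of $c$.
Complete $r$ independent columns of $c$ to a basis by $l-r$ columns of $e$, and
add the latter to $l-r$ of the remaining columns of $c$.
The resulting matrix has rank $l$.
By the Chinese remainder theorem and Nakayama's lemma, there is thus a matrix
$t$ over $A$ such that $c_1=c+et$ has a right inverse.
Choose $s$ with $c_1s+e=1$.
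The last $l$ rows of $g\,x_{JI}(t)\,x_{IJ}(s)\,x_{JI}(-c_1)$ are $(0\ \ 1)$.
Left multiplication by an element of $U_{IJ}$ brings this matrix into
$SL_{k'}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
By Lemmas~\ref{lem:blockspan} and \ref{lem:factor},
\[
\sigma_X(SL_k(A))\leq X^{2^{d+8}k/n}\,\sigma_X(SL_{\lceil k/2\rceil}(A)),
\qquad 2\leq k\leq n,
\]
where $\sigma_X$ refers to $SL_n(A)$ throughout.
Put $k_0=n$ and $k_{j+1}=\lceil k_j/2\rceil$.
Then $k_j-1\leq(n-1)/2^j$, and $k_j\leq2(k_j-1)$ as long as $k_j\geq2$.
So the terms $k_j\geq2$ have sum at most $4n$.
As $SL_1(A)$ is trivial, we obtain
$W_{SL_n(A)}(X)=\sigma_X(SL_n(A))\leq X^{2^{d+10}}$.
\end{proof}

\begin{rem}
The finite quotients of $\F_q[[t]]$ have two generators.
So the theorem bounds the degree of growth of the continuous representations of
$SL_n(\F_q[[t]])$ independently of $n$ and $q$.
The bound of \cite{AA1} is much smaller, but it requires the characteristic to
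be large.
\end{rem}

\section{Representations of Steinberg groups}\label{sec:steinberg}
We now take the congruence kernel into account.
As before, $A$ is a finite ring with $d$ generators and $n\geq3$.

\begin{thm}\label{thm:upper}
For all $X\geq1$, we have $W_{\St_n(A)}(X)\leq X^{2^{d+17}(1+d/n^2)}$.
\end{thm}

\subsection{Central extensions}
\begin{prop}\label{prop:central}
Let $Z$ be a central subgroup of a finite group $G$.
Suppose that every element of $G$ is a product of $w$ commutators.
Then
\[
W_G(X)\leq W_{G/Z}(X^2)^{2w}.
\]
\end{prop}
\begin{proof}
Let $\rho$ run over the elements of $\Irr(G)$ of dimension at most $X$, and put
\[
\tau(g)=\bigl(\rho(g)\otimes\rho(g)^{-1}\bigr)_\rho
\in\prod_\rho\End(\rho)\otimes\End(\rho),\qquad g\in G.
\]
Transposition of the second factors is a linear isomorphism which takes
$\tau(g)$ to the action of $g$ on $\bigoplus_\rho\rho\otimes\rho^*$.
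This representation is trivial on $Z$, and its constituents have dimension at
most $X^2$.
By Lemma~\ref{lem:span} (i), the span of $\tau(G)$ has dimension at most
$W_{G/Z}(X^2)$.

The bilinear map $(a\otimes a',b\otimes b')\mapsto a'b'ab$, applied in each
component, sends $(\tau(g),\tau(h))$ to $\rho_X([g,h])$.
Hence the set $S$ of all commutators satisfies
$\sigma_X(S)\leq W_{G/Z}(X^2)^2$.
Since $G=S^w$, Lemma~\ref{lem:span} (ii) finishes the proof.
\end{proof}

\subsection{Commutator width}
The following lemma is proved by the usual lifting along a lower central series
(compare \cite{Segal} \S 1.2).
What matters for us is that the elements $b_i$ need to generate $P$ only as a
normal subgroup.

\begin{lem}\label{lem:lift}
Let $P$ be a nilpotent normal subgroup of a group $G$ such that $[P,G]=P$.
Suppose that $P$ is the normal closure in $G$ of $b_1,\dots,b_e$, and that
$c_1,c_2$ generate $G$ modulo $P$.
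Then every element of $P$ has the form
\begin{equation}\label{eq:word}
[u_1,b_1]\cdots[u_e,b_e]\,[v_1,c_1]\,[v_2,c_2],\qquad u_i,v_i\in P.
\end{equation}
\end{lem}
\begin{proof}
Let $P=P_1\supset P_2\supset\cdots$ be the lower central series of $P$.
We write the $G/P$-modules $L_j=P_j/P_{j+1}$ additively.
The subgroup $[L_j,c_1]+[L_j,c_2]$ is a submodule, and $c_1,c_2$ act trivially
on the quotient.
So it equals $[L_j,G]$.
In particular $L_1=[L_1,c_1]+[L_1,c_2]$.

Let $j\geq2$.
Commutation gives a bi-additive $G$-equivariant map
$L_{j-1}\times L_1\to L_j$ whose image generates $L_j$.
The group $L_1$ is generated by the conjugates $b_i^g$, and
\[
[u,b_i^g]=[u^{g^{-1}},b_i]^g\equiv[u^{g^{-1}},b_i]\pmod{[L_j,G]}.
\]
It follows that
\begin{equation}\label{eq:layer}
L_j=\sum_{i=1}^e[L_{j-1},b_i]+[L_j,c_1]+[L_j,c_2].
\end{equation}

Given $x\in P$, we show by induction on $j$ that $x$ is congruent to a product
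(\ref{eq:word}) modulo $P_{j+1}$.
The case $j=1$ was settled above.
Suppose that $j\geq2$ and that a congruence holds modulo $P_j$.
Replace $u_i$ by $u_i\xi_i$ and $v_i$ by $v_i\eta_i$, where $\xi_i\in P_{j-1}$
and $\eta_i\in P_j$.
Since $[u_i,b_i]\in P_2$ and $[v_i,c_i]\in P$, we have, modulo $P_{j+1}$,
\begin{align*}
[u_i\xi_i,b_i]&=[u_i,b_i]^{\xi_i}[\xi_i,b_i]\equiv[u_i,b_i][\xi_i,b_i],\\
[v_i\eta_i,c_i]&=[v_i,c_i]^{\eta_i}[\eta_i,c_i]\equiv[v_i,c_i][\eta_i,c_i].
\end{align*}
The new factors lie in $L_j$, which is central in $P/P_{j+1}$.
By (\ref{eq:layer}), their product can be any element of $L_j$.
This gives the congruence modulo $P_{j+1}$.
\end{proof}

\begin{thm}\label{thm:width}
Every element of $\St_n(A)$ is a product of at most $25(1+d/n^2)$ commutators.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:product}, we may suppose that $A$ is local.
Let $k$ be its residue field and $\mi=(y_1,\dots,y_{d+1})$ its maximal ideal.
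Put $G=\St_n(A)$, and let $P$ be the normal closure of the elements
$x_{ij}(a)$, $a\in\mi$.
Then $G/P=\St_n(k)=SL_n(k)$.
The image of $P$ in $SL_n(A)$ is trivial modulo $\mi$, so it is a group of prime
power order.
By Proposition~\ref{prop:known} (i), $P$ is nilpotent.
The relation $x_{ij}(a)=[x_{il}(a),x_{lj}(1)]$ shows that $[P,G]=P$.

We claim that $P$ is the normal closure of $e=\lceil(d+1)/r^2\rceil$ elements,
where $r=\max\{1,\lfloor n/2\rfloor-1\}$.
If $n=3$, the elements $x_{12}(y_s)$ will do, by Lemma~\ref{lem:ideal}.
Let $n\geq4$.
Choose disjoint sets $I,J$ of size $r$, and two distinct indices $l,l'$ outside
$I\cup J$.
Distribute $y_1,\dots,y_{d+1}$ among the entries of $e$ matrices of shape
$I\times J$, and fill the remaining places with $0$.
If $Y$ is one of these matrices, then (\ref{eq:block}) gives
\[
\bigl[x_{li}(1),[x_{IJ}(Y),x_{jl'}(1)]\bigr]=x_{ll'}(Y_{ij}),
\qquad i\in I,\ j\in J.
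\]
So the normal closure of the $e$ elements $x_{IJ}(Y)$ contains every
$x_{ll'}(y_s)$.
By Lemma~\ref{lem:ideal}, it is $P$.

The group $G/P$ is generated by two elements, so Lemma~\ref{lem:lift} writes
every element of $P$ as a product of $e+2$ commutators.
Two more commutators account for $G/P$, by Proposition~\ref{prop:known} (ii).
Finally $r\geq n/5$, and hence
\[
e+4\leq5+25(d+1)/n^2\leq25(1+d/n^2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:central} to the central extension
$\St_n(A)\to SL_n(A)$, with $w=\lfloor25(1+d/n^2)\rfloor$.
Theorem~\ref{thm:congruence} gives $W_{\St_n(A)}(X)\leq X^{4w\cdot2^{d+10}}$,
and $4w\leq2^7(1+d/n^2)$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $R$ be any ring with $d$ generators, and $n\geq3$.
Then $W_{E_n(R)}(X)\leq X^{2^{d+17}(1+d/n^2)}$ for all $X\geq1$.
\end{cor}
\begin{proof}
Any finite subset of $\Irr(E_n(R))$ factors through one finite quotient.
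By Lemma~\ref{lem:ideal}, this is a quotient of $\St_n(R/\ai)$ for an ideal
$\ai$ of finite index.
The bound of Theorem~\ref{thm:upper} does not depend on $\ai$.
\end{proof}

\section{Representations associated to $K_2$}\label{sec:lower}
In this section, we construct large finite quotients whose irreducible
representations are all small.
Let $R=\F_p[x_1,\dots,x_d]$ with $d\geq2$, let $\mi=(x_1,\dots,x_d)$, and let
$\Gamma=SL_n(R)$ with $n\geq3$.
We set
\begin{equation}\label{eq:gamma}
\gamma=2^d\Bigl(1+\frac{(d-1)(1-p^{-d})}{n^2-1}\Bigr).
\end{equation}

\begin{thm}\label{thm:lower}
As $X\to\infty$, we have $N_\Gamma(X)\geq X^{\gamma-2-o(1)}$ and
$N^c_\Gamma(X)\geq X^{2^d-2-o(1)}$.
\end{thm}

\subsection{A family of finite quotients}
For $t\geq2$, put $L=2t-1$ and $A=R/\mi^L$.
By Proposition~\ref{prop:K2} (i), $\St(R)=E(R)$.
So there is a homomorphism
\[
\Gamma=E_n(R)\subset E(R)=\St(R)\longrightarrow\St(A).
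\]
Its image $G_t$ is generated by the $x_{ij}(a)$ with $i,j\leq n$.
It is finite by Lemma~\ref{lem:product}, and it contains all the Dennis--Stein
symbols.
By Proposition~\ref{prop:K2} (ii), we get a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow K_2(A)\longrightarrow G_t\longrightarrow SL_n(A)
\longrightarrow1 .
\end{equation}

\begin{lem}\label{lem:abelian}
Each of the groups $G_t$ and $SL_n(A)$ has an abelian subgroup of index
$T_t=|SL_n(R/\mi^t)|$.
\end{lem}
\begin{proof}
Let $C_j$ be the kernel of $SL_n(A)\to SL_n(A/\mi^jA)$.
We have $[C_i,C_j]\subset C_{i+j}$.
As $\mi^{2t}A=0$, the group $C_t$ is the additive group of traceless matrices
with entries in $\mi^tA$.
It is abelian of index $T_t$.
It is also the normal closure of the $x_{ij}(a)$, $a\in\mi^tA$, because
\[
(1+E_{ji})\,aE_{ij}\,(1-E_{ji})=a(E_{ij}-E_{ji}+E_{jj}-E_{ii}).
\]

Let $P$ be the inverse image of $C_1$ in $G_t$, with lower central series
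$(P_j)$.
The image of $P_j$ lies in $C_j$.
Hence $P_{2t-1}$ is central, and $[P_t,P_t]\subset P_{2t}=1$.
By induction on $j$, the Steinberg relations show that $P_j$ contains the
generators with argument in $\mi^jA$.
Since $P_t$ is normal in $G_t$, it maps onto $C_t$.
So the inverse image of $C_t$ is the abelian group $P_tK_2(A)$.
\end{proof}

\subsection{The size of $K_2$}
We estimate $K_2(A)$ by means of the usual logarithmic differential.

\begin{lem}\label{lem:K2size}
We have
$\log_p|K_2(A)|\geq(d-1)\bigl(\binom{L}{d}-\binom{\lfloor L/p\rfloor}{d}\bigr)$.
\end{lem}
\begin{proof}
Let $\Omega^2$ be the module of K\"ahler $2$-forms of $R$, and put
$\Omega=\Omega^2/\mi^{L-1}\Omega^2$.
For $r,s\in A$, the form $dr\wedge ds$ is well defined in $\Omega$.
The rule
\[
\phi\langle r,s\rangle=(1-rs)^{-1}\,dr\wedge ds
\]
respects the relations of Proposition~\ref{prop:K2} (ii).
Indeed, the first is clear.
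The second follows from $1-r(s+t-rst)=(1-rs)(1-rt)$ and
\[
dr\wedge d(s+t-rst)=(1-rt)\,dr\wedge ds+(1-rs)\,dr\wedge dt.
\]
The third follows from
$dr\wedge d(st)=d(rs)\wedge dt+d(tr)\wedge ds$.
Thus $\phi$ is a homomorphism $K_2(A)\to\Omega$, and its image is an
$\F_p$-subspace.

Grade $\Omega$ by $\N^d$, giving both $x_i$ and $dx_i$ the weight $\epsilon_i$.
Let $w\in\N^d$ have positive coordinates and total degree at most $L$.
The component of weight $w$ has the basis
$x^w\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j}$, $i<j$, and we identify it with
$\bigwedge^2\F_p^d$.
Then
\[
\phi\langle x_i,x^{w-\epsilon_i}\rangle
=x^w\frac{dx_i}{x_i}\wedge\sum_jw_j\frac{dx_j}{x_j}
+(\text{terms of higher degree}),
\]
and the first term is $\epsilon_i\wedge w$.
If $w\notin p\N^d$, the vectors $\epsilon_i\wedge w$ span a space of dimension
$d-1$.
Choose $d-1$ independent ones for each such $w$.
The corresponding elements of the image of $\phi$ are linearly independent,
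because their terms of lowest degree are.
There are $\binom{L}{d}-\binom{\lfloor L/p\rfloor}{d}$ such weights $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
As $j\to\infty$, we have
$\log_p|SL_n(R/\mi^j)|\sim(n^2-1)j^d/d!$.
Together with (\ref{eq:ext}) and Lemma~\ref{lem:K2size}, this gives
\begin{equation}\label{eq:sizes}
|SL_n(A)|=T_t^{2^d+o(1)},\qquad|G_t|\geq T_t^{\gamma-o(1)}\qquad(t\to\infty).
\end{equation}
By Lemmas~\ref{lem:abelian} and \ref{lem:span} (iv), the asserted inequalities
hold for $X=T_t$.
They extend to all $X$, since $\log T_{t+1}/\log T_t\to1$.
\end{proof}

\begin{rem}
A commutator in $G_t$ depends only on the images of its two arguments in
$SL_n(A)$.
If every element of $G_t$ is a product of $w$ commutators, then
$|G_t|\leq|SL_n(A)|^{2w}$, and (\ref{eq:sizes}) forces
$2w\geq2^{-d}\gamma-o(1)$.
So the order $1+d/n^2$ in Theorem~\ref{thm:width} cannot be improved.
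\end{rem}

\section{The degree of growth}\label{sec:main}
In this last section, we combine the upper and lower bounds and apply them to
products of commutators.

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $n\geq3$ and $d\geq2$.
Let $R$ be $\Z[x_1,\dots,x_d]$ or $\F_p[x_1,\dots,x_d]$, and put
$\Gamma=SL_n(R)$.
Then
\[
2^{d-2}\Bigl(1+\frac{d}{n^2}\Bigr)\leq\alpha(\Gamma)\leq
2^{d+17}\Bigl(1+\frac{d}{n^2}\Bigr),
\qquad
2^d-2\leq\alpha^c(\Gamma)\leq2^{d+10}.
\]
If $d\geq2^{12}n^2$, then $N^c_\Gamma(X)/N_\Gamma(X)\to0$ as $X\to\infty$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:known} (iii), $\Gamma=E_n(R)$, and $\Gamma$ maps onto
$SL_n(R/\ai)$ for every ideal $\ai$ of finite index.
So the upper bounds follow from Corollary~\ref{cor:upper} and
Theorem~\ref{thm:congruence}.

The group $SL_n(\Z[x_1,\dots,x_d])$ maps onto $SL_n(\F_p[x_1,\dots,x_d])$, and
congruence representations inflate to congruence representations.
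Hence Theorem~\ref{thm:lower} applies to both rings.
For $d\geq2$, we have $2^d-2\geq2^{d-1}$ and $(d-1)(1-p^{-d})\geq3d/8$.
By (\ref{eq:gamma}),
\begin{equation}\label{eq:gammabound}
\gamma-2\geq2^{d-1}+2^d\frac{3d}{8n^2}\geq2^{d-2}\Bigl(1+\frac{d}{n^2}\Bigr).
\end{equation}
This proves the lower bounds.
If $d\geq2^{12}n^2$, then $\gamma-2>2^{d+10}$, which gives the last assertion.
\end{proof}

\begin{rem}
For $R=\F_p[x_1,\dots,x_d]$, the theorem counts all the finite-dimensional
irreducible complex representations of $\Gamma$.
Indeed, a commutative subgroup of $GL_N(\C)$ of exponent $p$ is finite.
So the ideal attached by Lemma~\ref{lem:ideal} to the kernel of such a
representation has finite index, and the image is finite by
Lemma~\ref{lem:product}.
\end{rem}

\subsection{Products of commutators}
For a finite group $G$ and $z\in G$, let $p_g(z)$ be the probability that
$[a_1,b_1]\cdots[a_g,b_g]=z$, where the $a_i$ and $b_i$ are independent and
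uniformly distributed in $G$.
The formula of Frobenius (see \cite{AA1}) reads
\begin{equation}\label{eq:frob}
|G|\,p_g(z)=\sum_{\chi}\frac{\chi(z)}{\chi(1)^{2g-1}},
\end{equation}
where $\chi$ runs over the irreducible characters of $G$.

\begin{cor}
Let $n\geq3$ and $\Gamma=SL_n(\Z[x_1,\dots,x_d])$.

(i) If $g\geq2^{d+17}(1+d/n^2)$, then, for every finite quotient $G$ of $\Gamma$
and every $z\in G$,
\[
\bigl|\,|G|\,p_g(z)-1\bigr|\leq2^{-(n-2)(g-2)}.
\]
For $G=SL_n(A)$, where $A$ is a finite ring with $d$ generators, it is enough
that $g\geq2^{d+10}$.

(ii) If $d\geq2$ and $1\leq g\leq2^{d-3}(1+d/n^2)$, then $|G|\,p_g(1)$ is
unbounded as $G$ runs over the finite quotients of $\Gamma$.
\end{cor}
\begin{proof}
(i) By Corollary~\ref{cor:upper} or Theorem~\ref{thm:congruence},
$W_G(X)\leq X^g$ for all $X\geq1$.
So $G$ has at most $j^{g-2}$ irreducible characters of degree $j$.
By Lemma~\ref{lem:ideal}, a non-trivial irreducible representation contains a
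non-trivial character of the group of elements $x_{12}(a)$.
By Lemma~\ref{lem:heis}, its dimension is at least $j_0=2^{n-2}$.
The non-trivial characters therefore contribute at most
\[
\sum_{j\geq j_0}j^{g-2}j^{2-2g}\leq j_0^{2-g}\sum_{j\geq2}j^{-2}\leq j_0^{2-g}
\]
in absolute value to (\ref{eq:frob}).

(ii) Take $G=G_t$, for any prime $p$.
All its irreducible characters have degree at most $T_t$, so that
\[
|G_t|\,p_g(1)=\sum_\chi\chi(1)^{2-2g}\geq|G_t|\,T_t^{-2g}
\geq T_t^{\gamma-2g-o(1)}
\]
by (\ref{eq:sizes}).
Since $2g\leq\gamma-2$ by (\ref{eq:gammabound}), this tends to infinity
with $t$.
\end{proof}

\end{document}
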